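# A short proof of the scaling limits of fractional tempered stable motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Houdré and Kawai showed that fractional tempered stable motion converges to a fractional stable motion in short time and to fractional Brownian motion in long time. In the long-memory range, both limits hold in the space of continuous functions. We give a short, self-contained proof of the whole theorem. One bound on the characteristic exponent gives finite-dimensional convergence. After averaging over Gaussian coefficients, the same bound gives path continuity and tightness, in both regimes and for every stability index. The proof also yields convergence in Hölder norm.

## 1. The theorem

Let $0<\alpha<2$, and let $\rho$ be a nonzero measure on $\mathbb R\setminus\{0\}$ with $\int(|x|^\alpha+x^2)\,\rho(dx)<\infty$. A Lévy process $Z$ has *exponent* $\varphi$ if $\mathbb E e^{iuZ_t}=e^{t\varphi(u)}$. The centred tempered stable process $X$ has exponent

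$$
\psi(u)=\int\rho(dx)\int_0^\infty\big(e^{iuxr}-1-iuxr\big)\,e^{-r}\,\frac{dr}{r^{1+\alpha}} .
$$

The associated stable process $X^\alpha$ has exponent

$$
\psi_\alpha(u)=\int\rho(dx)\int_0^\infty e_\alpha(uxr)\,\frac{dr}{r^{1+\alpha}},
\qquad
e_\alpha(v)=\begin{cases}e^{iv}-1,&\alpha<1,\\ \cos v-1,&\alpha=1,\\ e^{iv}-1-iv,&\alpha>1.\end{cases}
$$

As in [HK, Definition 6.1], statements about $X^\alpha$ with $\alpha=1$ assume that $\rho$ is symmetric. We remove this assumption in Section 3.2.

Let $\theta=H-1/\alpha\in(-\frac12,\frac12)$ and $G=\theta+\frac12$. The Molchan–Golosov kernel is

$$
K_t(s)=a_\theta\left[\Big(\frac{t(t-s)}{s}\Big)^{\theta}-\theta\int_s^t\Big(\frac{u(u-s)}{s}\Big)^{\theta}\frac{du}{u}\right]\mathbf 1_{\{0<s<t\}},
\qquad
a_\theta^2=\frac{(1+2\theta)\Gamma(1-\theta)}{\Gamma(1+\theta)\Gamma(1-2\theta)} .
$$

This is the kernel $K_{H,\alpha}(t,s)$ of [HK]. Writing $\|\cdot\|$ for the $L^2$ norm, we use only that $K_0=0$ and

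$$
K_{ht}(hs)=h^\theta K_t(s),\qquad \|K_t-K_s\|^2=|t-s|^{1+2\theta}. \tag{1}
$$

The first identity is immediate. The second is the classical fact that $K$ represents fractional Brownian motion [MG, DU]. For completeness it is proved in the Appendix.

*Fractional tempered stable motion* and *fractional stable motion* are, respectively,

$$
L_t=\int_0^tK_t(s)\,dX_s,\qquad L^\alpha_t=\int_0^tK_t(s)\,dX^\alpha_s .
$$

Let $B^G$ be standard fractional Brownian motion with Hurst index $G$, and put

$$
k_t=\int_0^tK_t(s)\,ds,\qquad c^2=\Gamma(2-\alpha)\int x^2\rho(dx),\qquad
b=\begin{cases}\Gamma(1-\alpha)\int x\,\rho(dx),&\alpha<1,\\0,&\alpha\ge1.\end{cases}
$$

**Theorem 1** (Houdré–Kawai [HK, Theorem 6.4]).

(i) *As $h\to0$, the finite-dimensional distributions of $(h^{-H}L_{ht}+h^{1-1/\alpha}b\,k_t)_{t\ge0}$ converge to those of $L^\alpha$.*

(ii) *As $h\to\infty$, the finite-dimensional distributions of $(h^{-G}L_{ht})_{t\ge0}$ converge to those of $cB^G$.*

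(iii) *If $H>1/\alpha$, all these processes have continuous versions, and both limits hold weakly in $C([0,\infty),\mathbb R)$, with the topology of uniform convergence on compact sets.*

References to [HK] are to the arXiv version. For $\alpha\neq1$, the inner integral defining $\psi_\alpha$ equals $\Gamma(-\alpha)(-iux)^\alpha$. The closed form printed in [HK] has a spurious minus sign, which would give a characteristic function of modulus greater than one.

### Previous work

Rosiński [R, Theorem 3.1] proved the two scaling limits for the driver $X$. The only earlier proof of Theorem 1 that I know is the one in [HK]. It obtains (i) and (ii) from characteristic functions, and long-time tightness from second moments.

The hard part is short-time tightness, because the rescaled variances diverge. For this, [HK] uses:

- uniformly convergent shot-noise series for $L$ and $L^\alpha$, based on Rosiński's series theory;
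- separate continuity results for the two processes;
- a coupling of the two series;
- a lemma transferring tightness along the coupling.

That argument also applies Kolmogorov's moment criterion to $L^\alpha$. This is not possible when $\alpha\le1$, as we show in Section 3.3.

Later work on Lévy processes integrated against this kernel, by Tikanmäki and Mishura [TM] and by Di Nunno, Mishura and Ralchenko [DMR], obtains Hölder continuity from Kolmogorov's criterion under moment assumptions on the driver.

### What is new

The contribution is the proof of (iii). The four ingredients above, and the separate long-time argument, are replaced by one application of Lemma 2 to dyadic increments. The proof never decomposes the driver into jumps, and it needs no pointwise or $L^\alpha$ estimates on increments of the kernel.

The tools are classical. Lemma 2 is the Gaussian averaging device from the proof of the Minlos–Sazonov theorem; see [K] and [BDW, Lemma 4.2]. The dyadic chaining is Kolmogorov's. Steps 1 and 2 streamline the dominated convergence arguments of [R] and [HK].

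Section 3 records what else the proof gives: convergence in Hölder norm, arbitrary Lévy drivers, and the asymmetric case $\alpha=1$.

## 2. Proof of Theorem 1

Fix $T>0$. We first recall the definition of the integral. For a Lévy process $Z$ with exponent $\varphi$, the integral $I(f)=\int_0^Tf\,dZ$ is linear and continuous in probability in $f\in L^2[0,T]$, and

$$
\mathbb E e^{iI(f)}=\exp\int_0^T\varphi(f(s))\,ds. \tag{2}
$$

Indeed, for step functions, (2) follows from independence of increments. Its right side is continuous on $L^2[0,T]$, because $\varphi$ is continuous and $|\varphi(u)|\le C(1+u^2)$. Hence $I(f_n)\to0$ in probability whenever step functions $f_n$ tend to $0$ in $L^2$. So both $I$ and (2) extend by density.

### Step 1. Move the scaling to the driver

By the first identity in (1), the processes in (i) and (ii) have the form $Y^h_t=\int K_t\,dZ^h$, where

$$
Z^h_t=h^{-1/\alpha}(X_{ht}+bht)\quad\text{in (i)},\qquad Z^h_t=h^{-1/2}X_{ht}\quad\text{in (ii)}.
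$$

Let $Z^*=X^\alpha$ in (i), and let $Z^*=cW$ in (ii), with $W$ a standard Brownian motion. Then $Y^*_t=\int K_t\,dZ^*$ is the claimed limit. In (i) this is the definition. In (ii), $Y^*$ is centred Gaussian, starts at $0$, and has increment variances $c^2|t-s|^{2G}$ by (1).

We claim that the exponents $\varphi_h$ of $Z^h$ and $\varphi_*$ of $Z^*$ satisfy

$$
\varphi_h(u)\to\varphi_*(u),\qquad |\varphi_h(u)|\le A|u|^p, \tag{3}
$$

where $A$ does not depend on $h$, and $p=\alpha$ in (i), $p=2$ in (ii). The bound then holds for $\varphi_*$ too.

In (i), we have

$$
\psi(u)+ibu=\int\rho(dx)\int_0^\infty e_\alpha(uxr)\,e^{-r}\frac{dr}{r^{1+\alpha}} .
$$

For $\alpha<1$ this is the choice of $b$, for $\alpha=1$ it is the symmetry of $\rho$, and for $\alpha>1$ it is the definition of $\psi$. Substituting $r\mapsto h^{1/\alpha}r$ gives

$$
\varphi_h(u)=\int\rho(dx)\int_0^\infty e_\alpha(uxr)\,e^{-h^{1/\alpha}r}\frac{dr}{r^{1+\alpha}} .
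$$

By scaling, $\int_0^\infty|e_\alpha(uxr)|\,r^{-1-\alpha}dr=C_\alpha|ux|^\alpha$ with $C_\alpha<\infty$. So (3) follows by dominated convergence.

In (ii), we have

$$
\varphi_h(u)=\int\rho(dx)\int_0^\infty h\Big(e^{iuxr/\sqrt h}-1-\frac{iuxr}{\sqrt h}\Big)e^{-r}\frac{dr}{r^{1+\alpha}} .
$$

The factor $h(\cdots)$ has modulus at most $(uxr)^2/2$ and tends to $-(uxr)^2/2$. So (3) follows again, with $A=c^2/2$.

From now on the two regimes are treated together, using only (1), (2) and (3).

### Step 2. Finite-dimensional distributions

Let $t_1,\dots,t_m\le T$ and $u_1,\dots,u_m\in\mathbb R$, and set $f=\sum_ju_jK_{t_j}$. Then $f\in L^2[0,T]\subset L^p[0,T]$. By (2), (3) and dominated convergence,

$$
\mathbb E e^{i\sum_ju_jY^h_{t_j}}=\exp\int_0^T\varphi_h(f(s))\,ds\ \longrightarrow\ \exp\int_0^T\varphi_*(f(s))\,ds=\mathbb E e^{i\sum_ju_jY^*_{t_j}} .
$$

This proves (i) and (ii).

### Step 3. A maximal inequality

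**Lemma 2.** *Let $Z$ have exponent $\varphi$ with $|\varphi(u)|\le A|u|^p$, where $0<p\le2$, and put $A_T=AT^{1-p/2}$. For every countable family $(f_j)$ in $L^2[0,T]$ and every $\lambda>0$,*

$$
\mathbb P\Big(\sup_j|I(f_j)|>\lambda\Big)\le 3A_T\,\lambda^{-p}\Big(\sum_j\|f_j\|^2\Big)^{p/2}.
$$

*Proof.* By homogeneity and monotone convergence, we may assume that $\lambda=1$ and that the family is finite. Since $|1-e^w|\le|w|$ when $\operatorname{Re}w\le0$, formula (2) and Hölder's inequality give

$$
|1-\mathbb E e^{iI(f)}|\le A\int_0^T|f|^p\le A_T\|f\|^p .
$$

Let $g_j$ be independent standard Gaussian variables on an auxiliary probability space, and set $F=\sum_jg_jf_j$. By Fubini's theorem and then Jensen's inequality,

$$
\mathbb E\Big[1-e^{-\frac12\sum_jI(f_j)^2}\Big]
=\mathbb E_g\Big[1-\mathbb E e^{iI(F)}\Big]
\le A_T\,\mathbb E_g\|F\|^p
\le A_T\Big(\sum_j\|f_j\|^2\Big)^{p/2}.
$$

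The integrand on the left is nonnegative. On the event $\{\sup_j|I(f_j)|>1\}$ it exceeds $1-e^{-1/2}>\frac13$. ∎

### Step 4. Continuity and tightness

Suppose $\theta>0$ and fix $0<\beta<\theta$. Let $Y$ be any one of the processes $Y^h$ or $Y^*$, and let $I$ be the integral with respect to its driver. The constants below do not depend on this choice.

Consider the weighted dyadic increments

$$
f_{n,k}=2^{n\beta}\big(K_{kT2^{-n}}-K_{(k-1)T2^{-n}}\big),\qquad n\ge0,\quad 1\le k\le2^n .
$$

By (1),

$$
\sum_{n,k}\|f_{n,k}\|^2=T^{1+2\theta}\sum_{n\ge0}4^{-n(\theta-\beta)}<\infty .
$$

So by Lemma 2, the random variable $S=\sup_{n,k}|I(f_{n,k})|$ satisfies $\mathbb P(S>\lambda)\le C\lambda^{-p}$. In particular, $S<\infty$ almost surely.

By the definition of $S$, the values of $Y$ at neighbouring points of the grid $D_n=\{kT2^{-n}:0\le k\le 2^n\}$ differ by at most $S2^{-n\beta}$. Take $s<t$ in $D=\bigcup_nD_n$, and choose $m\geq 0$ with $T2^{-m-1}<t-s\le T2^{-m}$. Round $s$ and $t$ down to points $s_n,t_n\in D_n$.

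The points $s_m,t_m$ are equal or neighbours in $D_m$. For $n>m$, the points $s_{n-1},s_n$ are equal or neighbours in $D_n$, and so are $t_{n-1},t_n$. Since $s_n=s$ and $t_n=t$ for large $n$,

$$
|Y_t-Y_s|\le2S\sum_{n\ge m}2^{-n\beta}\le C'S\,(t-s)^\beta .
$$

Thus $Y|_D$ almost surely extends continuously to $[0,T]$. The extension is a version of $Y$, because $Y$ is continuous in probability by (1). Write $[y]_\beta=\sup_{0\le s<t\le T}|y(t)-y(s)|/(t-s)^\beta$. The continuous version satisfies

$$
\mathbb P\big([Y]_\beta>\lambda\big)\le C''\lambda^{-p}\qquad\text{uniformly in }h. \tag{4}
$$

By the Arzelà–Ascoli theorem, the set $\mathcal K_\lambda=\{y:y(0)=0,\ [y]_\beta\le\lambda\}$ is compact in $C[0,T]$. So the laws of the $Y^h$ are tight. Together with Step 2, Prokhorov's theorem gives $Y^h\Rightarrow Y^*$ in $C[0,T]$. Since $T$ is arbitrary, (iii) follows. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

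### 3.1. Convergence in Hölder norm

For $0<\gamma<1$, let $\mathcal H^\gamma$ be the separable Banach space of functions on $[0,T]$ with $|y(t)-y(s)|=o(|t-s|^\gamma)$ uniformly as $|t-s|\to0$. Its norm is $\|y\|_\infty+[y]_\gamma$.

**Corollary 3.** *Both limits in Theorem 1 hold weakly in $\mathcal H^\gamma$ whenever $0<\gamma<H-1/\alpha$.*

*Proof.* Choose $\beta\in(\gamma,\theta)$. The inequality $[y]_\gamma\le[y]_\beta^{\gamma/\beta}(2\|y\|_\infty)^{1-\gamma/\beta}$ shows that a uniformly convergent sequence in $\mathcal K_\lambda$ converges in $\mathcal H^\gamma$. So $\mathcal K_\lambda$ is compact in $\mathcal H^\gamma$, and (4) gives tightness there. Step 2 identifies the limit. ∎

### 3.2. Arbitrary Lévy drivers

The power bound in (3) is convenient but not essential.

**Proposition 4.** *Let $Z^n$ and $Z^*$ be real Lévy processes with $Z^n_1\Rightarrow Z^*_1$. Then the finite-dimensional distributions of $(\int K_t\,dZ^n)_{t\ge0}$ converge to those of $(\int K_t\,dZ^*)_{t\ge0}$. If $\theta>0$, these processes have continuous versions, which converge weakly in $\mathcal H^\gamma$ for all $0<\gamma<\theta$ and all $T$.*

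*Proof.* We use two standard facts about Lévy exponents. Convergence in law implies that $\varphi_n\to\varphi_*$ locally uniformly [S, §7], and $\sqrt{|\varphi_n|}$ is subadditive [BF, §7].

Given $\varepsilon>0$, the first fact provides $\delta>0$ such that $|\varphi_n|\le\varepsilon/2$ on $[-\delta,\delta]$ for all $n$. The second then gives

$$
|\varphi_n(u)|\le\frac\varepsilon2\Big(1+\frac{|u|}\delta\Big)^2\le\varepsilon+\frac{\varepsilon u^2}{\delta^2},
$$

and the same bound holds for $\varphi_*$. This supplies the domination in Step 2. The proof of Lemma 2 now yields

$$
\mathbb P\Big(\sup_j|I(f_j)|>\lambda\Big)\le3\varepsilon T+\frac{3\varepsilon}{\delta^2\lambda^2}\sum_j\|f_j\|^2 .
$$

As $\varepsilon$ is arbitrary, $\mathbb P(S>\lambda)\to0$ as $\lambda\to\infty$, uniformly over the drivers. This is all that Step 4 and Corollary 3 require. ∎

For example, let $\alpha=1$ and drop the symmetry assumption on $\rho$. Put

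$$
b_h=\int\rho(dx)\int_0^\infty\big(xr-\sin(xr)\big)e^{-hr}\frac{dr}{r^2},
$$

which is finite because $|v-\sin v|\le v^2/2$. The process $h^{-1}X_{ht}+b_ht$ has exponent

$$
\int\rho(dx)\int_0^\infty\big(e^{iuxr}-1-iu\sin(xr)\big)e^{-hr}\frac{dr}{r^2}.
$$

By scaling, $\int_0^\infty|e^{iuxr}-1-iu\sin(xr)|\,r^{-2}dr=C(u)|x|$ with $C(u)<\infty$. So as $h\to0$, this exponent converges to its value at $h=0$, which is the exponent of a $1$-stable process $Z^*$. By Proposition 4, the short-time statements of Theorem 1 hold for $h^{-H}L_{ht}+b_hk_t$, with limit $\int K_t\,dZ^*$.

### 3.3. Why Kolmogorov's moment criterion does not suffice

Let $\alpha\le1$, $\theta>0$ and $0<\delta\le1$. By formula (5) below, $K_{1+\delta}-K_1$ is nonnegative, and it is at least $a_\theta\theta\delta/2$ on $(0,1)$. By (2), the increment $L^\alpha_{1+\delta}-L^\alpha_1$ therefore has the law of $\sigma_\delta X^\alpha_1$, where

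$$
\sigma_\delta=\Big(\int(K_{1+\delta}-K_1)^\alpha\Big)^{1/\alpha}\ge \frac{a_\theta\theta}{2}\,\delta .
$$

Its $q$-th absolute moment is infinite for $q\ge\alpha$. For $0<q<\alpha\le1$ it is at least a constant times $\delta^q$. So no moment is $O(\delta^{1+\varepsilon})$, as the criterion would require.

Also, $L^\alpha_\delta$ has the law of $\delta^HL^\alpha_1$, and $H>1$. So for these parameters the increments of $L^\alpha$ are not stationary, contrary to [HK, Lemma 6.2(iv)]. Non-stationarity for a compound Poisson driver was observed in [TM]. The proof in Section 2 uses neither moments nor stationarity of these increments.

## Appendix. The classical kernel identity

We prove the second identity in (1). We use the standard beta-integral computation for $\theta>0$ (see [N, §5.1]), followed by analytic continuation in the Hurst index (cf. [DU]).

By scaling, assume $0\le s<t\le1$. Let $\kappa^\theta_t=K_t/a_\theta$. For $0<\theta<\frac12$, integration by parts gives

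$$
\kappa^\theta_t(r)-\kappa^\theta_s(r)=\theta\int_s^t(u/r)^\theta(u-r)^{\theta-1}\mathbf 1_{\{r<u\}}\,du . \tag{5}
$$

For $0<v<u$, the substitution $y=\frac{r(u-v)}{v(u-r)}$ gives

$$
(uv)^\theta\int_0^vr^{-2\theta}(u-r)^{\theta-1}(v-r)^{\theta-1}dr=\mathrm B(1-2\theta,\theta)\,(u-v)^{2\theta-1}.
$$

Square (5), integrate in $r$, and use $\int_s^t\!\int_s^t|u-v|^{2\theta-1}du\,dv=\frac{(t-s)^{1+2\theta}}{\theta(1+2\theta)}$. The result is

$$
\int_0^1(\kappa^\theta_t-\kappa^\theta_s)^2\,dr=\frac{\Gamma(1+\theta)\Gamma(1-2\theta)}{(1+2\theta)\Gamma(1-\theta)}\,(t-s)^{1+2\theta}, \tag{6}
$$

which is the required identity for $\theta>0$.

Now let $\theta$ be complex, with $|\operatorname{Re}\theta|<\eta<\frac12$. For $0<r<u\le1$, the number $w=u(u-r)/r$ lies between $u-r$ and $u/r$. Hence $|w^\theta|\le(u/r)^\eta+(u-r)^{-\eta}$. Moreover,

$$
\int_r^1(u/r)^\eta\,\frac{du}u\le \frac{r^{-\eta}}{\eta},\qquad \int_r^\infty(u-r)^{-\eta}\,\frac{du}u=C_\eta r^{-\eta}.
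$$

So the formula defining $\kappa_t^\theta(r)$ is holomorphic in $\theta$, and

$$
|\kappa^\theta_t(r)|\le C'_\eta(1+|\theta|)\big(r^{-\eta}+(t-r)^{-\eta}\big),\qquad 0<r<t .
$$

This bound is square integrable in $r$, and the same argument applies to $\kappa^\theta_s$. Both sides of (6) are therefore holomorphic in the strip $|\operatorname{Re}\theta|<\frac12$. They agree on $(0,\frac12)$, so they agree throughout the strip. ∎
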